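\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\begin{document}

\title{Money as Finite Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We study exchange mechanisms in which a trader may attach a limit price to his offer of commodity $i$ for commodity $j$, the admissible pairs $ij$ forming a connected graph $G$. This is the Bertrand setting, which Dubey, Sahi and Shubik left open in their derivation of money from complexity. We show that five conditions, none of which refers to market prices, force the mechanism to be the limit-price mechanism on $G$. We compute its price complexity for every $G$. With more than three commodities, only the star and the complete graph are minimal.

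The main theorem shows that money is \emph{necessary} for decentralized trade. Distribute the order books in any way among two or more venues. Then either the venues can clear the market with no communication at all, or no finite conversation enables them to do so, even if they may announce real numbers that depend piecewise continuously on their books. If any commodity can be turned into any other in two steps, the first case occurs exactly when there is a money: a commodity that trades directly against all others and is the only one the venues share.

The distinction survives approximation. With money, one round of $O(\log(1/\varepsilon))$ bits yields prices to accuracy $\varepsilon$. In the second case, for any fixed number $r$ of rounds, the number of bits needed is $\varepsilon^{-1/r}$ up to a logarithmic factor.

\textbf{JEL Classification}: C70, D44, D47, D83, E42.

\textbf{Keywords:} exchange mechanism, limit orders, decentralization, communication, money.

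\section{Introduction}

Why is nearly all trade conducted against a single commodity? Search theory points to the rarity of a double coincidence of wants \cite{KW}. General equilibrium theory points to transaction costs, or to the difficulty of executing trades in pairwise meetings \cite{OS,Starr}. Dubey, Sahi and Shubik \cite{DSS} gave an answer that makes no use of preferences. Building on \cite{DS}, they showed that each connected graph $G$ of trading opportunities carries just one mechanism satisfying four natural conditions. They ranked these mechanisms by the time $\tau$ needed for an exchange and the number $\pi$ of aggregate offers that affect an exchange rate. The star, the cycle and the complete graph are the minimal ones. With many commodities the star, whose center is money, minimizes any given positive combination of $\tau$ and $\pi$.

That analysis, like its companion \cite{DSS2}, leaves two questions open. First, it is confined to Cournot mechanisms, in which a trader must accept whatever terms result from his offer. Organized markets accept limit orders, and the first section of \cite{DSS} asks whether an analogous theory exists in this Bertrand setting. Second, it exhibits money as the cheapest of many feasible arrangements. A Cournot mechanism on \emph{any} graph can be run by posting one number for each edge. Is there something that cannot be done without money?

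We answer both questions. To three of the conditions of \cite{DSS} we add that limits be respected, and that no mutually acceptable ring of trades be left unexecuted. This determines the mechanism up to the rationing of orders whose limit equals the market rate (Theorem \ref{char}). Its price complexity has a simple exact formula, which shows that the cycle is no longer a rival to money (Theorem \ref{minimal}).

Next we let the order books be kept at separate venues, which may talk to each other in order to find the prices. A venue may handle one pair of commodities or many. We prove that if some circuit of $G$ passes through two venues, then no conversation that always ends can find the prices. If there is no such circuit, then no conversation is needed (Theorem \ref{dichotomy}). Thus three commodities, traded pairwise at three venues, already require infinite communication, whereas any number of commodities traded against money require none. It follows that a decentralized system can be cleared with finite communication, and permits every exchange in two steps, if and only if it has a money (Theorem \ref{money}). No weights on complexities enter this statement. Theorem \ref{bits} is its quantitative form, for approximate prices and arbitrary binary messages.

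The mechanism that we arrive at is not new. It is the limit-price mechanism of Mertens \cite{Mertens}, restricted to the edges of $G$, and its prices are those of a linear exchange economy \cite{Gale}. Limit orders on the star were studied in \cite{Dubey}. In the axiomatic treatment of batch exchanges in \cite{RGGM}, uniform prices and optimal execution at those prices are postulates, whereas here they are conclusions. The easy half of Theorem \ref{dichotomy}, that clearing decomposes over subgraphs glued acyclically at single commodities, is in substance noted in \cite{RGM}. Our contribution is the converse.

In spirit the closest earlier result is that of Ostroy and Starr \cite{OS}. There equilibrium prices are given, and money decentralizes the delivery of goods. Here money decentralizes the formation of prices. The theory of message spaces \cite{MR,Jordan} measures the cost of \emph{verifying} an equilibrium, which in our model is finite for every $G$. Lower bounds for \emph{computing} with smooth real messages go back to Abelson \cite{Abelson}. The nearest to ours is due to Luo and Tsitsiklis \cite{LT}, who treat a root of the sum of two privately held polynomials. We assume neither smoothness nor a bound on the length of the conversation. Our method combines round elimination \cite{MNSW,SV} with a covering argument from infinite-dimensional topology \cite{AG,Engelking}. The lower bound for bits uses round elimination in its usual form, which has been applied to medians in \cite{GM} and to welfare maximization in \cite{ANRW} (see also \cite{DNO}).

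\section{The Necessity of Money}\label{model}

Let $G$ be a directed simple graph on the commodities $\{1,\ldots,m\}$. We always assume that $G$ is \emph{connected}, meaning that a directed path leads from each vertex to each other. An order on the edge $ij$ offers a quantity of $i$ and names a \emph{limit} $\ell\geq0$, the least amount of $j$ that is acceptable per unit of $i$. Orders with limit $0$ are \emph{market orders}. They are the offers of the Cournot model.

The aggregate of the orders on an edge $e$ is its \emph{book}, a finite Borel measure $b_e$ on the set $[0,\infty)$ of limits. We write
\[
B_e(t)=b_e([0,t]),\qquad B_e(t-)=b_e([0,t)).
\]
As in \cite{DSS}, every opportunity is taken to be active. Accordingly a book is \emph{full} if it gives positive mass to $\{0\}$ and to every open interval, and a \emph{state} $b$ consists of a full book on each edge. Distances between books are measured in total variation.

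Consider prices $p\in\mathbb{R}^m_{++}$ and executed quantities $x=(x_{ij})$, with $x_{ij}=0$ if $ij\notin G$. We say that $(p,x)$ \emph{clears} $b$ if
\begin{align}
B_{ij}\big((p_i/p_j)-\big)\leq x_{ij}&\leq B_{ij}(p_i/p_j) &&\text{for all } ij\in G,\label{fill}\\
\sum\nolimits_i p_ix_{ij}&=\sum\nolimits_i p_jx_{ji} &&\text{for all } j.\label{balance}
\end{align}
Such a pair exists, and $p$ is unique up to a scalar (Lemma \ref{exist}). A \emph{Bertrand $G$-mechanism} selects a clearing pair for each state. On the edge $ij$ it executes all orders with limit below $p_i/p_j$ and returns all orders with limit above $p_i/p_j$. Orders with limit exactly $p_i/p_j$ are executed pro rata, so that $x_{ij}$ is sold in total. Each unit of $i$ sold brings $p_i/p_j$ units of $j$. All these mechanisms have the same prices, so their complexities depend only on $G$.

We begin with the complexities of \cite{DSS}. The \emph{time complexity} $\tau(G)$ is the directed diameter of $G$. An edge is \emph{influential} for $p_i/p_j$ if two states that differ only on that edge give different values of $p_i/p_j$. Let $\pi_{ij}(G)$ be the number of such edges. The \emph{price complexity} is $\pi(G)=\max_{i\neq j}\pi_{ij}(G)$. A graph is \emph{minimal} if no graph on the same commodities is as good in both $\tau$ and $\pi$ and better in one. The \emph{star} with center $k$ has the edges $ik,ki$ for all $i\neq k$.

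By a \emph{circuit} we mean a cycle of $G$ with directions ignored; a pair $ij,ji$ counts as a circuit. The \emph{blocks} of $G$ are the maximal sets of edges any two of which lie on a common circuit. They partition the edges, and they are joined to each other at the cut vertices in the pattern of a tree. Hence all paths from $i$ to $j$ traverse the same sequence of blocks, which we call the \emph{chain} from $i$ to $j$.

\begin{theorem}\label{minimal}
For every $G$, the number $\pi_{ij}(G)$ is the total number of edges in the blocks of the chain from $i$ to $j$. If $m>3$, the minimal graphs are the star and the complete graph. In that case, for $\lambda,\mu>0$, the star is the unique minimizer of $\lambda\pi+\mu\tau$ if and only if $m(m-1)>4+\mu/\lambda$. If $m>4$, the star is the unique minimizer of $\pi$ alone.
\end{theorem}

The comparison with the Cournot values of \cite{DSS} is as follows.
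\[
\begin{tabular}{|l|c|c|c|}\hline
 & Star & Cycle & Complete\\\hline
$\tau$ & $2$ & $m-1$ & $1$\\\hline
$\pi$, Cournot & $4$ & $2$ & $m(m-1)$\\\hline
$\pi$, Bertrand & $4$ & $m$ & $m(m-1)$\\\hline
\end{tabular}
\]

A book, however, is a whole schedule, and counting the influential books does not tell us how much must be learned about them. We now turn to this question.

A \emph{market structure} is a graph $G$ together with a partition of its edges into nonempty sets called \emph{venues}. Each venue sees its own books and no others. It \emph{trades} the commodities that are endpoints of its edges. The structure is \emph{decentralized} if it has at least two venues. A block is \emph{split} if it contains edges of two venues.

\begin{definition}\label{protocol}
A \emph{protocol} proceeds in steps. At each step the record of past announcements determines one of the following actions.
\begin{enumerate}
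\item A specified venue publicly announces the value of a specified piecewise continuous function from its books to some $\mathbb{R}^d$.
\item The protocol stops, and a specified venue gives an answer, which may be any function of its books and the record.
\end{enumerate}
Here a function is \emph{piecewise continuous} if its domain is a countable union of closed sets on each of which it is continuous. The protocol \emph{computes} $p_i/p_j$ if in every state it stops after finitely many steps with this answer.
\end{definition}

Some regularity is indispensable, since one real number can encode an entire book. We have asked for little. Announcements may involve tests and discrete choices, the dependence on the record is arbitrary, and neither $d$ nor the number of steps need be bounded.

The venue that holds $ij$ must know $p_i/p_j$ in order to pay its market orders. We therefore call a structure \emph{workable} if for each edge $ij$ some protocol computes $p_i/p_j$.

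\begin{theorem}\label{dichotomy}
Fix a market structure and commodities $i\neq j$.
\begin{enumerate}
\item If no block in the chain from $i$ to $j$ is split, then $p_i/p_j$ is computed by a protocol in which each venue announces one number. If no block of $G$ is split, then the venues can operate a Bertrand $G$-mechanism without communicating.
\item If some block in the chain from $i$ to $j$ is split, then no protocol computes $p_i/p_j$.
\end{enumerate}
In particular, a structure is workable if and only if no block is split.
\end{theorem}

Call a commodity $k$ a \emph{money} if $ik$ and $ki$ are edges for all $i\neq k$, and no commodity other than $k$ is traded at more than one venue. Then every venue trades $k$, and every exchange that involves two venues passes through $k$. Our main result is the following.

\begin{theorem}\label{money}
A decentralized market structure is workable and has $\tau\leq2$ if and only if it has a money.
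\end{theorem}

When the venues are ordinary two-commodity markets, a dominant medium of exchange appears even if time is disregarded.

\begin{corollary}\label{bilateral}
Let $m\geq3$, and suppose that each venue of a workable structure trades two commodities. Then $G$ is a tree with all edges bidirected, and it is the star if $\tau\leq2$. Whatever $\tau$ may be, there is a commodity $k$ such that, starting from any $i\neq k$, at least half of all commodities cannot be obtained without acquiring $k$.
\end{corollary}

One may wonder whether these results are due to the demand for exact prices, or to the continuity of messages. Let us drop both. Call a state \emph{$R$-bounded} if $1/R\leq B_e(t)\leq R$ for all $e$ and $t$. Suppose that there are $r$ rounds, in each of which all venues simultaneously announce $s$ bits apiece. These may depend in any way on the venue's books, the record, and public random coins. An answer is then given as before. Let $s_r(\varepsilon)$ be the least $s\geq1$ for which $p_i/p_j$ can be found with relative error at most $\varepsilon$, with probability at least $2/3$, in every $R$-bounded state.

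\begin{theorem}\label{bits}
Fix a market structure, commodities $i\neq j$, and a sufficiently large $R$. There are constants $c,C>0$ such that the following hold for all $0<\varepsilon<1/2$.
\begin{enumerate}
\item If no block in the chain from $i$ to $j$ is split, then $s_1(\varepsilon)\leq C\log(1/\varepsilon)$.
\item Otherwise, for every $r\geq1$,
\[
c\,r^{-2}\,\varepsilon^{-1/r}\ \leq\ s_r(\varepsilon)\ \leq\ C\,\varepsilon^{-1/r}\log(1/\varepsilon).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
With money, each venue quotes its prices once. With a split block, messages of the length of a price quotation require at least of order $\log(1/\varepsilon)/\log\log(1/\varepsilon)$ rounds. Approximate clearing without money is thus possible, but only by long messages or by a t\^atonnement that lengthens with the accuracy sought.
\end{remark}

\begin{remark}
Both lower bounds apply to any mechanism that accepts further kinds of orders, provided that it satisfies the conditions of the next section when only limit orders are submitted. The lower bound for bits also holds for books with finitely many orders (Remark \ref{finite}).
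\end{remark}

\section{Characterization of Bertrand $G$-mechanisms}\label{axioms}

We now show that nothing was lost by restricting attention to the mechanisms above. An \emph{offer} $a=(a_{ij})$ assigns a finite Borel measure on $[0,\infty)$ to each edge of $G$. Let $\overline a\in\mathbb{R}^m_+$ list the total amount of each commodity in $a$. A \emph{profile} is a finite list $(a^1,\ldots,a^n)$ of offers whose sum is a state.

An \emph{exchange mechanism} on $G$ assigns to each profile returns $r^1,\ldots,r^n$ in $\mathbb{R}^m_+$ with $\sum_\alpha r^\alpha=\sum_\alpha\overline{a}^\alpha$. The \emph{net trade} of trader $\alpha$ is $r^\alpha-\overline a^\alpha$. It is part of the meaning of the edge $ij$ that a trader who uses only this edge has a net trade of the form $-x\mathbf{1}_i+y\mathbf{1}_j$ with $x,y\geq0$, where $\mathbf{1}_i$ is the $i$-th unit vector. We say that he \emph{sells} $x$ and \emph{receives} $y$.

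The first three conditions are taken from \cite{DSS}.

\begin{condition}[Anonymity]
Permuting the offers permutes the returns in the same way.
\end{condition}

\begin{condition}[Aggregation]
If one trader is replaced by two whose offers add up to his, the returns of the other traders do not change.
\end{condition}

\begin{condition}[Non-dissipation]
Every nonzero net trade has a positive component.
\end{condition}

The fourth condition says that a limit protects the trader who names it.

\begin{condition}[Protection]
If a trader uses only one edge, with all his limits at least $\ell$, and he sells $x$, then he receives at least $\ell x$.
\end{condition}

The fifth says that the mechanism finishes its work. The traders it describes could pass small amounts of their leftovers around the cycle, each on terms better than he asked for.

\begin{condition}[Exhaustion]
Let $e_1,\ldots,e_h$ be a directed cycle and let $\ell_1\cdots\ell_h<1$. Suppose that for each $t$ the trader $\alpha_t$ uses only the edge $e_t$, with all his limits at most $\ell_t$. Then at least one of these traders sells all that he offered.
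\end{condition}

\begin{theorem}\label{char}
An exchange mechanism on $G$ satisfies Anonymity, Aggregation, Non-dissipation, Protection and Exhaustion if and only if it is a Bertrand $G$-mechanism.
\end{theorem}

\subsection{Comments on the Conditions}

The conditions do not say that traders on one edge obtain the same rate, that rates are consistent across edges, that lower limits have priority, or even that market orders are executed. All this is deduced. The Invariance condition of \cite{DSS}, which concerns changes of units, is not needed.

Neither new condition can be dropped. Applying the Cournot mechanism to the market orders, and returning all other orders, violates only Exhaustion. Treating every order as a market order violates only Protection.

\section{Proofs}

This section develops the tools. We first show that prices are formed block by block. We then embed in any block a problem of finding a root of the sum of two functions, each written into one book. Finally we construct functions for which every announcement leaves a smaller copy of that problem unsolved.

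\subsection{Clearing prices}

In this subsection we use only that every book has an atom at $0$. A \emph{circulation} is a system of edge weights with inflow equal to outflow at each vertex. Thus (\ref{balance}) says that the \emph{values} $p_ix_{ij}$ form a circulation. All logarithms are natural.

\begin{lemma}\label{stable}
Let $(p,x)$ clear $b$, let $(q,y)$ clear $b'$, and let $\delta\geq0$. Suppose that for each edge $kl$ with $|\log(p_k/p_l)-\log(q_k/q_l)|>\delta$ there is a number $t$, strictly between $p_k/p_l$ and $q_k/q_l$, with $|\log B_{kl}(t)-\log B'_{kl}(t)|\leq\delta$. Then
\[
|\log(p_i/p_j)-\log(q_i/q_j)|\leq2(m-1)\delta\quad\text{for all }i,j.
\]
\end{lemma}

\begin{proof}
Otherwise the numbers $\log(q_k/p_k)$, arranged in order, have a gap larger than $2\delta$. After rescaling $q$, there is a nonempty proper set $U$ of vertices with $q_k>\mathrm{e}^{\delta}p_k$ on $U$ and $q_k<\mathrm{e}^{-\delta}p_k$ off $U$.

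If the edge $kl$ leaves $U$, the hypothesis provides $t$ with $p_k/p_l<t<q_k/q_l$. By (\ref{fill}),
\[
y_{kl}\geq B'_{kl}(t)\geq \mathrm{e}^{-\delta}B_{kl}(t)\geq \mathrm{e}^{-\delta}x_{kl}>0,
\]
so $q_ky_{kl}>p_kx_{kl}$. If $kl$ enters $U$, we get in the same way $y_{kl}\leq \mathrm{e}^{\delta}x_{kl}$, so $q_ky_{kl}<p_kx_{kl}$. This is impossible, since for both circulations the value leaving $U$ equals the value entering $U$.
\end{proof}

\begin{lemma}\label{exist}
Every state is cleared by some $(p,x)$. The ratios $p_i/p_j$ are unique and continuous in the state. For each $R$ there is $w_0\geq1$ such that $|\log(p_i/p_j)|\leq w_0$ for all $i,j$ in all $R$-bounded states.
\end{lemma}

\begin{proof}
If $x$ is positive on the edges, then (\ref{balance}) has a positive solution $p(x)$, unique up to a scalar. By the spanning tree formula it can be taken to be polynomial in $x$ (see \cite[Section 2]{DSS}). Assign to each $x$ in the box $\prod_e[B_e(0),B_e(\infty)]$ the set of all $x'$ that satisfy (\ref{fill}) at the prices $p(x)$. This correspondence maps the box to itself and has nonempty convex values. Its graph is closed because $B_e(t)$ is upper and $B_e(t-)$ is lower semicontinuous. Kakutani's theorem gives a clearing pair.

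Uniqueness is Lemma \ref{stable} with $b'=b$ and $\delta=0$. If $b'\to b$, then $\log B'_e\to\log B_e$ uniformly, as $B_e(0)>0$. So the same lemma gives continuity. The last assertion holds because $x$ stays in a compact set of positive vectors.
\end{proof}

\subsection{Blocks and bonds}

Each edge lies on a directed cycle, and each directed cycle lies within one block. So each block $H$ is itself connected, and its books have their own clearing prices $p^H$.

\begin{lemma}\label{local}
Let $p$ be the prices at $b$. For each block $H$, the restriction of $p$ to $H$ is proportional to $p^H$. If $(p^H,x^H)$ clears the books of $H$ for each $H$, then $p$ together with the quantities $x^H$ clears $b$.
\end{lemma}

\begin{proof}
Let $(p,x)$ clear $b$. A nonnegative circulation is a sum of flows around directed cycles, so its restriction to a block is a circulation. Hence the restriction of $(p,x)$ clears the books of $H$, and the first claim follows from uniqueness. The second follows from the first, since a sum of circulations is a circulation.
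\end{proof}

Let $H_1,\ldots,H_h$ be the chain from $i$ to $j$, where $H_t$ is entered at $u_{t-1}$ and left at $u_t$. Then $u_0=i$, $u_h=j$, and Lemma \ref{local} gives
\begin{equation}\label{product}
\frac{p_i}{p_j}=\prod_{t=1}^h\frac{p^{H_t}_{u_{t-1}}}{p^{H_t}_{u_t}}.
\end{equation}

Suppose that the vertices are divided into sets $U\ni i$ and $W\ni j$, each of which induces a subgraph that is connected when directions are ignored. The set of all edges between $U$ and $W$ is called an \emph{$ij$-bond}. It has at least one edge in each direction.

\begin{lemma}\label{bond}
Let $H$ be a block in the chain from $i$ to $j$. Every edge of $H$ lies in some $ij$-bond. If $H$ is split, then some $ij$-bond contains edges of two venues.
\end{lemma}

\begin{proof}
Ignore directions, and let the chain enter $H$ at $u$ and leave it at $u'$. By the $st$-numbering theorem \cite{LEC}, the vertices of a block can be listed as $u=k_1,k_2,\ldots,k_n=u'$ so that each vertex other than $u,u'$ has both an earlier and a later neighbor.\footnote{The theorem is usually stated for adjacent $u,u'$. Adding the edge $uu'$ reduces our case to that one.}

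When the edges of $H$ are deleted from $G$, each component contains exactly one vertex of $H$. For $1\leq t<n$ let $U_t$ be the union of the components of $k_1,\ldots,k_t$. The edges between $U_t$ and its complement form an $ij$-bond $D_t$, and $H=D_1\cup\cdots\cup D_{n-1}$.

For $1<t<n$ the vertex $k_t$ does not disconnect $H$. So some edge joins a vertex before $k_t$ to one after it, and this edge lies in $D_{t-1}\cap D_t$. Therefore, if each $D_t$ lies within a single venue, so does $H$.
\end{proof}

\subsection{A root-finding problem}

Let $\mathcal F$ be the set of $1$-Lipschitz functions on $[-1,1]$ that vanish at $\pm1$, with the distance $\int|f'-g'|$. For $N\geq8$ and $f,g\in\mathcal F$, the function
\begin{equation}\label{root}
z\mapsto Nz+f(z)+g(z)
\end{equation}
is strictly increasing and changes sign. Denote its root by $z(f,g)$.

\begin{proposition}\label{embed}
Let $e_1,e_2$ be distinct edges of an $ij$-bond $D$, and put $N=4|D|$. There are constants $0<\kappa\leq1/40$ and $R_0$, and $R_0$-bounded states $b(f,g)$ for $f,g\in\mathcal F$, with these properties.
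\begin{enumerate}
\item The book on $e_1$ is a continuous function of $f$ alone, the book on $e_2$ is a continuous function of $g$ alone, and all other books are fixed.
\item In the state $b(f,g)$ we have $p_i/p_j=1+\kappa z(f,g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U\ni i$ and $W\ni j$ be the two sides of $D$. The idea is to peg all prices on each side to one another by large orders with limit $1$.

Since every edge lies on a directed cycle, there is a circulation $(c_e)$ with $0<c_e\leq1$ for all $e$. Put $c_*=\min_e c_e$ and $\kappa=c_*/(20|D|)$. On each edge $e\notin D$ fix a full book with
\[
B_e(1-)=c_e/2,\qquad B_e(1)=2c_e.
\]
Put $h_{e_1}=f$, $h_{e_2}=g$, and $h_e=0$ for the other edges of $D$. For $e\in D$ and $t=1+\kappa z$ with $|z|\leq1$, prescribe
\begin{equation}\label{books}
\begin{aligned}
tB_e(t)&=c_e+\kappa\,(4z+h_e(z)) &&\text{if $e$ leaves $U$},\\
B_e(1/t)&=c_e-\kappa\,(4z+h_e(z)) &&\text{if $e$ enters $U$}.
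\end{aligned}
\end{equation}
The right sides are within $5\kappa$ of $c_e$, hence positive. In both cases $B_e$ is strictly increasing. This is clear in the second case, and in the first we have, almost everywhere,
\[
t^2\,\frac{dB_e}{dt}=t\,(4+h_e'(z))-tB_e(t)\geq3(1-\kappa)-(1+5\kappa)>0.
\]
The values at $z=\pm1$ do not depend on $f,g$. So we may extend $B_e$, in a way independent of $f,g$, to a bounded, continuous, strictly increasing function on $[0,\infty)$ with $B_e(0)>0$. This defines $b(f,g)$, and it is $R_0$-bounded for a fixed $R_0$. The density of $b_e$ is affine in $h_e$ and $h_e'$ with bounded coefficients, which gives the first property.

Now take $z=z(f,g)$ and $t=1+\kappa z$. Let $p=t$ on $U$ and $p=1$ on $W$. On $D$, condition (\ref{fill}) determines $x_e$, and the resulting values are the quantities (\ref{books}). The net value leaving $U$ is
\[
\kappa\,(Nz+f(z)+g(z))=0.
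\]
Give each edge $e\notin D$ the provisional value $c_e$. The imbalances at the vertices of $U$ then sum to zero, and their absolute values sum to at most $5\kappa|D|=c_*/4$. They can be removed by changing the values on the edges of a spanning tree of $U$, each by at most $c_*/4$. Do the same in $W$.

We obtain a circulation whose value on each $e\notin D$ lies in $[3c_e/4,5c_e/4]$. Dividing by the price $t$ or $1$ gives $x_e\in[c_e/2,2c_e]$. This is (\ref{fill}), because the price ratio on $e$ is $1$. So $(p,x)$ clears $b(f,g)$, and $p_i/p_j=t$.
\end{proof}

\subsection{Nested windows}\label{windows}

Let $\Sigma\subset[-1,1]$ be a finite set whose points are at least $\gamma$ apart, where $0<\gamma\leq1$. Let $T$ be the tree of finite strings over $\Sigma$, and let $T_v$ consist of $v$ and its extensions. To each node $v$ attach the \emph{window} $I_v=[z_v-\rho_v,z_v+\rho_v]$, where
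\[
z_\emptyset=0,\quad\rho_\emptyset=1,\qquad
z_{v\sigma}=z_v-\frac{\sigma\rho_v}{2N},\quad
\rho_{v\sigma}=\frac{\gamma\rho_v}{8N}.
\]
The windows of the children of $v$ are pairwise disjoint and lie in the middle half of $I_v$. Also $\sum_v\rho_v<\infty$, since $|\Sigma|\leq3/\gamma$.

Let $\psi_v$ be the continuous function that equals $\rho_v/2$ on the middle half of $I_v$, vanishes outside $I_v$, and has slope $\pm1$ in between. Give $Q=[-1,1]^T$ the product topology, in which it is compact and metrizable. For a \emph{labeling} $\xi\in Q$ define
\[
f_\xi=\sum\nolimits_v\xi_v\psi_v.
\]
The sets on which the various $\psi_v$ have nonzero slope are disjoint, so $f_\xi\in\mathcal F$. The distance from $f_\xi$ to $f_{\xi'}$ is $\sum_v|\xi_v-\xi'_v|\rho_v$, so $\xi\mapsto f_\xi$ is continuous.

We say that a pair $(\xi,\eta)$ of labelings \emph{leads to} $v$ if $\xi_w+\eta_w=\sigma$ whenever $w\sigma$ is an initial segment of $v$ (possibly $v$ itself).

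\begin{lemma}\label{lead}
If $(\xi,\eta)$ leads to $v$, then $z(f_\xi,f_\eta)\in I_v$. If moreover both labelings vanish at all proper extensions of $v$, then
\[
z(f_\xi,f_\eta)=z_v-(\xi_v+\eta_v)\rho_v/(2N).
\]
\end{lemma}

\begin{proof}
On $I_v$ the proper initial segments $w$ of $v$ contribute to $f_\xi+f_\eta$ the constant $\sum_w(\xi_w+\eta_w)\rho_w/2=-Nz_v$. Nodes incomparable with $v$ contribute nothing. So on $I_v$ the function (\ref{root}) equals
\[
N(z-z_v)+\sum\nolimits_{w\in T_v}(\xi_w+\eta_w)\psi_w(z).
\]
Its values at the endpoints are $\pm N\rho_v$, which proves the first claim. For the second, the stated point lies in the middle half of $I_v$, where $\psi_v=\rho_v/2$, and so it is a root.
\end{proof}

\subsection{Essential sets}

We need a sense in which many labels remain undetermined after an announcement. We borrow it from dimension theory \cite{Engelking}.

\begin{definition}
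A \emph{separator} for $v\in T$ is a continuous function on $Q$ that is negative where $\xi_v=-1$ and positive where $\xi_v=1$. Let $S\subseteq T$. A compact set $X\subseteq Q$ is \emph{$S$-essential} if, whenever one separator is chosen for each $v\in S$, these separators have a common zero in $X$.
\end{definition}

An essential set is in particular nonempty.

\begin{lemma}\label{slice}
The cube $Q$ is $T$-essential. Suppose that $X$ is $S$-essential, that $S',S''$ are disjoint subsets of $S$, and that $\theta_v\in(-1,1)$ for $v\in S'$. Then $\{\xi\in X:\xi_v=\theta_v\text{ for all }v\in S'\}$ is $S''$-essential.
\end{lemma}

\begin{proof}
Separators for finitely many distinct nodes have a common zero: fix the other coordinates and apply the Poincar\'e--Miranda theorem. The first claim follows by compactness. For the second, supplement given separators for $S''$ with $\xi_v-\theta_v$ for $v\in S'$, and with $\xi_v$ for the remaining $v\in S$.
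\end{proof}

The next lemma says that one announcement cannot say much about each of infinitely many disjoint groups of labels. Its proof adapts the argument that spaces with property C are weakly infinite-dimensional \cite{AG}.

\begin{lemma}\label{fiber}
Let $S_0,S_1,\ldots$ be disjoint subsets of $T$ with union $S$. Let $X$ be $S$-essential, and let $F:X\to\mathbb{R}^d$ be piecewise continuous. Then for some $n$ there is an $S_n$-essential set $X'\subseteq X$ on which $F$ is constant.
\end{lemma}

\begin{proof}
We use two facts.

(a) If finitely many disjoint compact sets $Y_l$ are not $S_n$-essential, neither is their union. Indeed, let $(\phi^l_v)_{v\in S_n}$ be separators with no common zero in $Y_l$. Take a continuous partition of unity $(\chi_l)$ on $Q$ with $\chi_l=1$ on $Y_l$. The separators $\sum_l\chi_l\phi^l_v$ have no common zero in the union.

(b) For any $\delta>0$, a compact subset of $\mathbb{R}^d$ is a union of $d+1$ sets, each of which is a finite disjoint union of compact sets of diameter less than $\delta$. To obtain this standard covering, triangulate a large cube finely. For each $h=0,\ldots,d$ take the closed stars, in the second barycentric subdivision, of the barycenters of the $h$-dimensional simplices.

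Suppose that the lemma is false. Write $X=\bigcup_kX_k$, where $X_k$ is compact and the restriction $F_k$ of $F$ to $X_k$ is continuous. Choose pairwise disjoint sets $J_k$, each consisting of $d+1$ of the indices $n$.

Fix $k$, and let $y\in\mathbb{R}^d$ and $n\in J_k$. By assumption $F_k^{-1}(y)$ is not $S_n$-essential. So there are separators for $S_n$ whose common zero set $Z$ misses $F_k^{-1}(y)$. The compact set $F_k(Z\cap X_k)$ then misses a neighborhood of $y$. Intersect these neighborhoods over $n\in J_k$, and let $\delta$ be a Lebesgue number of the resulting cover of $F_k(X_k)$. Then for every compact $K\subseteq F_k(X_k)$ of diameter less than $\delta$, and every $n\in J_k$, the set $F_k^{-1}(K)$ is not $S_n$-essential.

Apply (b) to $F_k(X_k)$, index the $d+1$ sets by $J_k$, and take preimages. By (a), we get $X_k=\bigcup_{n\in J_k}Y_n$ with $Y_n$ compact and not $S_n$-essential.

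For each $n\in\bigcup_kJ_k$ choose separators for $S_n$ with no common zero in $Y_n$. The sets $S_n$ are disjoint, so at most one separator has been chosen for each $v\in S$. Choose the rest arbitrarily. These separators have no common zero in $\bigcup_nY_n=X$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{minimal}}

By (\ref{product}), no edge outside the chain from $i$ to $j$ is influential for $p_i/p_j$. An edge $e_1$ of the chain lies in an $ij$-bond by Lemma \ref{bond}. Apply Proposition \ref{embed}, with any other edge of the bond as $e_2$. If $f(0)\neq0$, then the states $b(0,0)$ and $b(f,0)$ differ only on $e_1$ and give different values of $p_i/p_j$. This proves the formula for $\pi_{ij}$.

Let $m>3$. If $G$ has one block, then $\pi(G)$ is its number of edges. This is at least $m$, with equality only for the cycle. If $G$ has several blocks, then each block $H$ meets another block $H'$, and these two form a chain. So $\pi(G)\geq|H|+|H'|\geq4$. If $\pi(G)=4$, then every block is a pair $kl,lk$. Hence $G$ is a bidirected tree with $2\tau(G)=\pi(G)=4$, that is, the star.

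Thus $\pi\geq4$ always, with equality only for the star and for the cycle on four vertices, which has $\tau=3$. Only the complete graph has $\tau=1$. So the star, with $(\tau,\pi)=(2,4)$, dominates every other graph except the complete one, which has $(\tau,\pi)=(1,m(m-1))$. Comparing these two pairs gives the remaining assertions.\ \rule{0.5em}{0.5em}

\section{Proof of Theorems \ref{dichotomy} and \ref{money}}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
If no block of the chain is split, let each venue announce the product of those factors in (\ref{product}) that belong to its blocks. This is continuous by Lemma \ref{exist}, and the product of the announcements is $p_i/p_j$. If no block of $G$ is split, let each venue clear each of its blocks separately. By Lemma \ref{local} the result is a Bertrand $G$-mechanism. This proves the first part.

Now suppose that a block of the chain is split and that some protocol computes $p_i/p_j$. By Lemma \ref{bond} there is an $ij$-bond with edges $e_1,e_2$ in different venues $V_1,V_2$. Apply Proposition \ref{embed}, and use the windows of Section \ref{windows} with $\Sigma=\{-\frac12,\frac12\}$ and $\gamma=1$. We write the two letters as $-$ and $+$.

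Run the protocol on the states $b(f_\xi,f_\eta)$ with $\xi,\eta\in Q$. Given the record, an announcement of $V_1$ is a piecewise continuous function of $\xi$. An announcement of $V_2$ is such a function of $\eta$, and an announcement of any other venue is constant.

Call $(v,X,Y)$ a \emph{position} if $X$ and $Y$ are $T_v$-essential and every pair in $X\times Y$ leads to $v$. By Lemma \ref{slice}, $(\emptyset,Q,Q)$ is a position. Suppose that $(v,X,Y)$ is a position and that all pairs in $X\times Y$ produce the same first $t$ announcements. We make two claims.

\emph{The protocol does not stop at this record.} Suppose that it does. The answering venue is not both $V_1$ and $V_2$, so by symmetry we may assume that its books do not depend on $\eta$. By Lemma \ref{slice} there are $\xi\in X$ with $\xi_v=0$, and $\eta^\pm\in Y$ with $\eta^\pm_v=\pm\frac12$. The pairs $(\xi,\eta^+)$ and $(\xi,\eta^-)$ receive the same answer. But they lead to the two children of $v$, whose windows are disjoint. By Lemma \ref{lead} their values of $p_i/p_j$ differ, so one answer is wrong.

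\emph{There is a position $(v',X',Y')$, with $X'\subseteq X$ and $Y'\subseteq Y$, on which the next announcement is constant.} If the speaker is neither $V_1$ nor $V_2$, keep the position. Otherwise we may assume by symmetry that the speaker is $V_1$. For $n\geq0$ let $w_n$ be $v$ followed by $n$ letters $+$, and let $v_n$ be $w_n$ followed by $-$. The subtrees $T_{v_n}$ are pairwise disjoint and contain none of the nodes $w_0,w_1,\ldots$. By Lemma \ref{slice}, the set
\[
\{\xi\in X:\xi_{w_n}=0\text{ for all }n\}
\]
is essential for $\bigcup_nT_{v_n}$. By Lemma \ref{fiber} it contains, for some $n$, a $T_{v_n}$-essential set $X'$ on which the announcement is constant. We now use the silent venue to move the root into the window of $v_n$. Put
\[
Y'=\{\eta\in Y:\eta_{w_0}=\cdots=\eta_{w_{n-1}}=\tfrac12,\ \eta_{w_n}=-\tfrac12\}.
\]
This set is $T_{v_n}$-essential by Lemma \ref{slice}, and every pair in $X'\times Y'$ leads to $v_n$. So $(v_n,X',Y')$ is the required position.

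By induction we obtain a decreasing sequence of nonempty compact sets $X_t\times Y_t$ such that on $X_t\times Y_t$ the protocol makes at least $t$ announcements. At a point of their intersection it never stops. This contradiction proves the second part.

The last assertion follows because, for an edge $ij$, the chain from $i$ to $j$ consists of the block that contains this edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{money}]
Suppose that the structure is workable and $\tau\leq2$. No block is split and there are at least two venues, so $G$ has at least two blocks. Hence it has a cut vertex $k$. Given $i\neq k$, choose $j$ in another component of $G-k$. The shortest paths from $i$ to $j$ and from $j$ to $i$ pass through $k$ and have length at most two. So $ik$ and $ki$ are edges. As $k$ is adjacent to all other vertices, none of them is a cut vertex. Each of them therefore lies in a single block, and is traded at a single venue. Thus $k$ is a money.

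Conversely, let $k$ be a money. Clearly $\tau\leq2$. If a block were split, some circuit would contain edges of two venues. Going around this circuit, the venue would change at two or more distinct vertices. Each of these would be traded at two venues, which is impossible. So the structure is workable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bilateral}]
Each block lies within a venue, so it is a pair $ij,ji$. Hence $G$ is a bidirected tree, and such a tree with $m\geq3$ and $\tau\leq2$ is a star. Every tree has a vertex $k$, its centroid, whose removal leaves components with at most $m/2$ vertices each. Any path from $i$ to a commodity outside the component of $i$ must visit $k$.
\end{proof}

\section{Proof of Theorem \ref{bits}}

\subsection{The upper bounds}

Let $w_0$ be as in Lemma \ref{exist}. If no block of the chain is split, each venue that holds factors of (\ref{product}) announces the logarithm of their product to within $\varepsilon/(2m)$. This takes $O(\log(1/\varepsilon))$ bits. There are fewer than $m$ factors, so $\log(p_i/p_j)$ is then known to within $\varepsilon/2$, which gives relative error at most $\varepsilon$.

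In general put $w_t=w_0(\varepsilon/2w_0)^{t/r}$. We arrange that after round $t$ the record determines a vector $q$ all of whose log price ratios are within $w_t$ of the true ones. At the start take $q=(1,\ldots,1)$.

In round $t$ put $\delta=w_t/(2m)$. For each edge $kl$ consider the grid of those numbers whose logarithm is a multiple of $\delta$ within $w_{t-1}$ of $\log(q_k/q_l)$. It has at most $4m(2w_0/\varepsilon)^{1/r}+1$ points. The venue of $kl$ announces the integer part of $\delta^{-1}\log B_{kl}$ at each of them. Since $\delta\geq\varepsilon/(4m)$, each integer takes $O(\log(1/\varepsilon))$ bits.

By a fixed rule, select a state that yields the same integers and whose log price ratios are within $w_{t-1}$ of those of $q$. The true state shows that one exists. Lemma \ref{stable} applies to the selected state and the true one, because on any edge two such log ratios more than $\delta$ apart have a grid point strictly between them. So the log price ratios of the selected state are correct to within $2(m-1)\delta\leq w_t$, and we take its prices as the new $q$. As $w_r=\varepsilon/2$, the upper bound follows.

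\subsection{The lower bound}

Choose $e_1\in V_1$ and $e_2\in V_2$ as in the proof of Theorem \ref{dichotomy}. Let $N,\kappa,R_0$ be as in Proposition \ref{embed}, and assume $R\geq R_0$. Given $r$ and $s=s_r(\varepsilon)$, put
\[
k=10r^2s,\qquad K=\Big\{\frac1{2k},\frac2{2k},\ldots,\frac k{2k}\Big\},\qquad\Sigma=K+K,\qquad\gamma=\frac1{2k}.
\]

Consider the following \emph{game of depth $h$}. Two players receive labelings $\xi$ and $\eta$ of the nodes of length at most $h$. All labels are independent and uniform on $K$. The pair leads to a unique node $v$ of length $h$. The players exchange $s$ bits each, simultaneously, in each of $h$ rounds. Then one of them, determined by the record, guesses $\xi_v+\eta_v$. They win if the error is at most $1/40$. Let $\omega_h$ be the greatest probability of winning. Randomization cannot increase it.

\begin{lemma}\label{elim}
We have $\omega_0\leq1/5$ and $\omega_h\leq\omega_{h-1}+\sqrt{2s\log2/k}$.
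\end{lemma}

\begin{proof}
At depth $0$, given the guesser's label, the target is uniform on $k$ points spaced $1/(2k)$ apart. An interval of length $1/20$ contains at most $k/10+1\leq k/5$ of them.

Now take an optimal deterministic strategy at depth $h\geq1$, with first messages $A_1(\xi)$ and $A_2(\eta)$. For $\sigma\in\Sigma$ let $\xi^\sigma,\eta^\sigma$ be the labelings of the subtree $T_\sigma$. Given $\xi_\emptyset$, the $\xi^\sigma$ are independent and uniform. Hence their mutual informations with $A_1$ satisfy
\[
\sum\nolimits_\sigma I(\xi^\sigma;A_1\mid\xi_\emptyset=\theta)\leq I(\xi;A_1\mid\xi_\emptyset=\theta)\leq s\log2\quad\text{for each }\theta\in K.
\]

Put $Z=(\xi_\emptyset,\eta_\emptyset,A_1,A_2)$ and $\sigma^*=\xi_\emptyset+\eta_\emptyset$. Given $Z$, the labelings $\xi$ and $\eta$ are independent, and the law of $\xi$ is its law given $(\xi_\emptyset,A_1)$. Moreover $\eta_\emptyset$ is uniform on $k$ values and independent of $\xi$. So the relative entropy of the law of $\xi^{\sigma^*}$ given $Z$, with respect to the uniform law, has expectation at most $(s\log2)/k$. By the inequalities of Pinsker and Jensen, the total variation distance between these laws has expectation at most $\sqrt{s\log2/(2k)}$. The same holds for $\eta$. Thus, if $\Delta(Z)$ is the distance of the law of $(\xi^{\sigma^*},\eta^{\sigma^*})$ given $Z$ from the uniform law, then
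\[
\mathbb{E}\,\Delta(Z)\leq\sqrt{2s\log2/k}.
\]

Each value of $Z$ yields a strategy at depth $h-1$. The players treat their inputs as $\xi^{\sigma^*}$ and $\eta^{\sigma^*}$. Each privately samples his other labels from their law given $Z$ and his input (arbitrarily, if that input has conditional probability zero). They then play rounds $2,\ldots,h$. The target is the same in both games, so
\[
\omega_{h-1}\geq\Pr(\text{win}\mid Z)-\Delta(Z).
\]
Taking expectations finishes the proof.
\end{proof}

It follows that $\omega_r\leq1/5+\sqrt{(\log2)/5}<2/3$.

In the game of depth $r$, extend the labelings by zero, and let the players simulate the $r$-round protocol in the state $b(f_\xi,f_\eta)$. They can do so because the books of all venues other than $V_1,V_2$ are fixed. With probability at least $2/3$, one of them obtains $1+\kappa z$ with relative error at most $\varepsilon$, where $z=z(f_\xi,f_\eta)$. He then knows $z$ to within $2\varepsilon/\kappa$.

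The windows of the nodes of length $r$ are disjoint and have radius $\rho=(16Nk)^{-r}$. By Lemma \ref{lead}, $z=z_v-(\xi_v+\eta_v)\rho/(2N)$, and this point lies in the middle half of $I_v$. If $2\varepsilon/\kappa\leq\rho/(80N)$, the estimate of $z$ would identify $v$ and give $\xi_v+\eta_v$ to within $1/40$. This would contradict $\omega_r<2/3$. Therefore
\[
(160Nr^2s)^r>\frac{\kappa}{160N\varepsilon}.
\]
Since $\kappa/(160N)<1$, taking $r$-th roots gives $s\geq c\,r^{-2}\varepsilon^{-1/r}$ with $c=\kappa/(160N)^2$.\ \rule{0.5em}{0.5em}

\begin{remark}\label{finite}
Lemmas \ref{stable} and \ref{exist} define prices for all books with an atom at $0$. Take the grid of numbers whose logarithms are the multiples of $\delta=\varepsilon/(10m)$ in $[-w_0,w_0]$. Let each venue round its positive limits up to this grid, and replace all limits beyond the grid by one fixed number beyond it. This preserves each $B_e$ on the grid. By Lemma \ref{stable} it changes log price ratios by at most $\varepsilon/5$. So the lower bound holds, with a smaller $c$, for books with $O(1/\varepsilon)$ distinct limits.
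\end{remark}

\section{Proof of Theorem \ref{char}}

A Bertrand $G$-mechanism conserves commodities by (\ref{balance}). Anonymity, Aggregation and Protection are immediate from its definition. Every net trade has value zero at the positive prices $p$, which gives Non-dissipation. If a trader on $ij$ with limits at most $\ell$ does not sell everything, then $\ell\geq p_i/p_j$. The price ratios around a cycle have product $1$, so Exhaustion holds.

Conversely, take a mechanism that satisfies the five conditions, and fix a state $b$. For an offer $a\leq b$ let $r(a)$ be the first trader's return in the profile $(a,b-a)$, and put $\nu(a)=r(a)-\overline a$. The next lemma follows \cite{DS,DSS}.

\begin{lemma}\label{linear}
In every profile with sum $b$, a trader who offers $a$ gets $r(a)$. Moreover $\nu(a+a')=\nu(a)+\nu(a')$ when $a+a'\leq b$, $\nu(ta)=t\nu(a)$ for $0\leq t\leq1$, and $\nu(b)=0$.
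\end{lemma}

\begin{proof}
By Anonymity and Aggregation, the other traders can be merged into one. This gives the first claim when there are at least two traders. The last trader gets the same return in $(a,a',b-a-a')$ as in $(a+a',b-a-a')$, so conservation of commodities shows that $r$ is additive. Hence $r(0)=0$ and $r(b)=\overline b$, which also covers the case of one trader. Finally $t\mapsto r(ta)$ is additive and nonnegative on $[0,1]$, and therefore linear.
\end{proof}

\begin{lemma}\label{prices}
There is $p\in\mathbb{R}^m_{++}$ with $p\cdot\nu(a)=0$ for all $a\leq b$.
\end{lemma}

\begin{proof}
The set $\{\nu(a):a\leq b\}$ is convex by Lemma \ref{linear}. It is symmetric because $\nu(b-a)=-\nu(a)$. So its positive multiples form a linear subspace $L$. By Non-dissipation and symmetry, $L\cap\mathbb{R}^m_+=\{0\}$. By Stiemke's lemma, such a subspace is orthogonal to a strictly positive vector.
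\end{proof}

\begin{proof}[Proof of Theorem \ref{char} (Completion)]
Write $t_{ij}=p_i/p_j$. For an offer $a\leq b$ that uses only the edge $ij$, let $|a|$ be its mass and let $x(a)\in[0,|a|]$ be the amount sold. By Lemma \ref{prices} the amount received is $t_{ij}x(a)$. By Lemma \ref{linear}, $x(\cdot)$ is additive and homogeneous.

Suppose that all limits in $a$ are at least some $\ell>t_{ij}$. Protection gives $t_{ij}x(a)\geq\ell x(a)$, so $x(a)=0$. If $a$ is merely carried by $(t_{ij},\infty)$, additivity then gives $x(a)\leq a((t_{ij},\ell))$ for every $\ell>t_{ij}$. Letting $\ell$ decrease to $t_{ij}$, we again get $x(a)=0$.

Suppose next that all limits in $a$ are at most some $\ell<t_{ij}$. Complete $ij$ to a directed cycle, of length $h$ say, and choose $\delta>0$ with
\[
(\ell/t_{ij})(1+\delta)^{h-1}<1.
\]
Form a profile with sum $b$ as follows. One trader offers $a$. For each other edge $e$ of the cycle, one trader offers the restriction of $b_e$ to $(t_e,(1+\delta)t_e]$. A last trader offers the remainder. The traders on the other edges of the cycle have nonzero offers, because the books are full, and they sell nothing by the previous paragraph. Since the ratios $t_e$ around the whole cycle have product $1$, Exhaustion applies and gives $x(a)=|a|$. Letting $\ell$ increase to $t_{ij}$, we get $x(a)=|a|$ for every $a$ carried by $[0,t_{ij})$.

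Finally, offers carried by $\{t_{ij}\}$ are multiples of one measure, so they are executed pro rata by homogeneity.

Put $x_{ij}=x(b_{ij})$. The three cases give (\ref{fill}), and $\nu(b)=0$ gives (\ref{balance}). So $(p,x)$ clears $b$. By additivity, every offer receives the return prescribed in Section \ref{model}.
\end{proof}

\end{document}
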